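\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{Sierksma's number as an exact lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sierksma conjectured in 1979 that any $(r-1)(d+1)+1$ points in $\R^d$ have at least $((r-1)!)^d$ Tverberg partitions. We do not settle this conjecture. We prove three results, valid in arbitrarily high dimension, in which the conjectured number is the exact minimum.

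For every $r$, prime power or not, the conjecture holds for generic point sets with a single Tverberg point. For prime powers it holds for all continuous maps, if partitions that violate a coloring constraint are counted with multiplicity. For three parts it suffices to constrain $d-2$ pairs of vertices. The last result also improves the bound of Vu\v ci\'c and \v Zivaljevi\'c for three parts by the factor $64/27$.
\end{abstract}

\section{Introduction}

By Tverberg's theorem \cite{Tve}, any $(r-1)(d+1)+1$ points in $\R^d$ can be split into $r$ parts whose convex hulls share a point. Blagojevi\'c, Frick and Ziegler \cite{BFZ} showed that many constraints can be imposed on such a partition at the price of additional points. When no points are added, the natural measure of the freedom that remains is the number of Tverberg partitions. Sierksma's conjecture \cite{Sie} predicts that its minimum is $((r-1)!)^d$. Section~\ref{sec:history} reviews what is known.

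We look for arguments that yield this number exactly. Our tool is a family of linear relations: the deleted join of a simplex contains many boundaries of crosspolytopes, and on each of them the Tverberg partitions cancel when counted with signs; see Section~\ref{sec:boxes}. We use these crosspolytopes in three ways.

First, color all vertices but one with $d+1$ colors, each used $r-1$ times. For prime powers $r$ we obtain a sharp inequality for all continuous maps, in which rainbow partitions have weight one and the others have larger weight; see Section~\ref{sec:weights}. Second, for $r=3$ a determinantal identity over $\F_3$ allows us to leave seven vertices uncolored; see Section~\ref{sec:three}. Third, if all Tverberg points of a generic point set belong to the set, the relations turn the signed partitions into a highest weight vector. Its support is then large enough to give Sierksma's bound, with no condition on $r$. In particular the conjecture holds for generic sets with only one Tverberg point; see Section~\ref{sec:single}.

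These results fall short of the conjecture. They settle no new pair $(r,d)$, and they do not improve the known exponential growth rates in $d$.

\section{A brief history of counting Tverberg partitions}\label{sec:history}

Throughout, $d\ge1$ and $r\ge3$; for $r=2$ the conjecture is Radon's theorem. We write
\[
q=r-1,\qquad m=d+1,\qquad N=qm,
\]
and $V$ is the vertex set of the simplex $\Delta_N$. A \emph{Tverberg partition} for a continuous map $f:\Delta_N\to\R^d$ is an unordered partition of $V$ into $r$ nonempty faces whose images have a common point. Such a point is a \emph{Tverberg point}. Let $T(f)$ be the number of Tverberg partitions.

Place $r-1$ points near each vertex of a $d$-simplex and one point at its barycenter. This \emph{cloud configuration} has one Tverberg point and exactly $((r-1)!)^d$ Tverberg partitions.

\begin{quote}
{\sc Sierksma's conjecture.} \emph{Every affine map $f:\Delta_N\to\R^d$ satisfies $T(f)\ge((r-1)!)^d$.}
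\end{quote}

Further configurations with exactly this many partitions were found by White \cite{Whi} and by Bukh, Loh and Nivasch \cite{BLN}. What can be proved for all maps? The first bound came from counting how often a partition can lie on an invariant sphere in the deleted join.

\begin{quote}
{\sc Vu\v ci\'c--\v Zivaljevi\'c theorem} \cite{VZ}. \emph{If $r$ is prime, every continuous $f$ satisfies $T(f)\ge\frac1{(r-1)!}(r/2)^{N/2}$.}
\end{quote}

Hell extended this method to prime powers \cite{He1}, and proved the affine bound $(r-d)!$ for all $r\ge d$ \cite{He2}. Affine bounds that grow exponentially in $d$ for every $r$ are due to M.~Blagojevi\'c and P.~Blagojevi\'c \cite{BB}. The recent preprint \cite{Asy} announces asymptotically sharp bounds and uses a rank argument for prime $r$. Its full text was not available to us, so we cannot exclude an overlap with the rank argument of Section~\ref{sec:three}.

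When is the exact bound known? The case $d=1$ is elementary. Hell \cite{He3} settled $(r,d)=(3,2)$, and Sober\'on \cite{Sob} gave an elementary proof of that case. The case $(3,3)$ is the subject of \cite{Na}. Sober\'on also observed that the bound holds for all $r$ and $d$ when only one point of $\R^d$ has Tukey depth at least $r$ \cite[Section~4]{Sob}. Every Tverberg point has this depth, so his hypothesis implies that the Tverberg point is unique. This observation is the closest predecessor of Section~\ref{sec:single}.

\section{Crosspolytopes in the deleted join}\label{sec:boxes}

We use the standard test map; see \cite[Chapter~6]{Mat}. Let $\Lambda$ be a set of $r$ labels, and let $X=\Lambda^{*V}$ be the join of copies of $\Lambda$ indexed by $V$. The facets of $X$ have dimension $N$ and correspond to the \emph{labelings} $x:V\to\Lambda$. We orient them by a fixed order of $V$. A labeling is a \emph{Tverberg labeling} if its $r$ fibers form a Tverberg partition. There are $r!\,T(f)$ of them.

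Let $W$ be the quotient of $\R^\Lambda$ by the constant vectors. A point of $X$ is a formal convex combination $\sum_{a\in\Lambda}\lambda_ay_a$ of points $y_a$ in pairwise disjoint faces of $\Delta_N$. The \emph{test map}
\[
F:X\to W^{\oplus m}\cong\R^N
\]
sends it to the class of $\big(\lambda_a(1,f(y_a))\big)_{a\in\Lambda}$. This map commutes with permutations of $\Lambda$. It has a zero on the facet $x$ exactly if $x$ is a Tverberg labeling. If $f$ is affine, then $F$ is affine on each facet.

\begin{definition}[Boxes]
A \emph{box} is a set of labelings $\prod_{i\in V}\{a_i,b_i\}$ with $a_i\ne b_i$ for all $i$.
\end{definition}

The facets in a box form the boundary of a crosspolytope, with fundamental cycle $x\mapsto\prod_i(\delta_{a_i}-\delta_{b_i})(x_i)$. The next lemma expresses the familiar fact that the obstruction cocycle becomes a coboundary when the group action is forgotten.

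\begin{lemma}[Box relations]\label{lem:box}
Let $F':X\to\R^N$ be continuous and without zeros on the $(N-1)$-skeleton. Let $c(x)\in\Z$ be the degree of $F'$ about the origin on the boundary of the facet $x$. If $\varphi_i:\Lambda\to\Z$, for $i\in V$, are functions with sum zero, then
\[
\sum_xc(x)\prod_{i\in V}\varphi_i(x_i)=0.
\]
The same holds modulo a prime $p$ for functions $\varphi_i:\Lambda\to\F_p$ with sum zero.
\end{lemma}

\begin{proof}
The chain $z=\sum_x\big(\prod_i\varphi_i(x_i)\big)\,x$ satisfies $\partial z=0$. The sum in question is the degree of $F'$ on $\partial z$. A function to $\F_p$ with sum zero lifts to an integer function with sum zero.
\end{proof}

\section{Sierksma's bound with multiplicities}\label{sec:weights}

In this section $r=p^k$ is a prime power, and $\Lambda$ is the group $G=(\Z/p)^k$, acting on itself by translation. We need the following theorem of \"Ozaydin \cite{Oz} and Volovikov \cite{Vol}.

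\begin{theorem}\label{thm:OV}
Let $Y$ be a finite free $G$-complex with $\widetilde H_i(Y;\F_p)=0$ for $i\le N-1$. Let $U$ be an $N$-dimensional real representation of $G$ with $U^G=0$. Then every equivariant map $Y\to U$ has a zero.
\end{theorem}

Let $C$ be a set of $q=r-1$ vertices. A \emph{pattern} on $C$ is a $G$-orbit of injective maps $C\to G$. There are $r!/r=q!$ patterns. For each $t\in G$, each pattern contains exactly one map with image $G\setminus\{t\}$. Let $X_\pi$ be the complex obtained from $G^{*C}$ by deleting all injective facets outside the pattern $\pi$.

\begin{lemma}\label{lem:pattern}
The complex $X_\pi$ is $G$-invariant and pure of dimension $q-1$, and $\widetilde H_i(X_\pi;\Z)=0$ for $i\le q-2$.
\end{lemma}

\begin{proof}
Invariance is clear. Since $q\ge2$, every ridge of $G^{*C}$ lies in a non-injective facet, so $X_\pi$ is pure. The complex $G^{*C}$ is $(q-2)$-connected and has the same $(q-2)$-skeleton as $X_\pi$. It remains to show that $\partial x$ bounds in $X_\pi$ for every injective facet $x$.

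Let $x'$ arise from $x$ by exchanging the labels of two vertices $i$ and $j$. Consider the box on $C$ with factors $\{x_i,x_j\}$ at $i$ and at $j$, and $\{x_l,x_i\}$ at every other vertex $l$. An injective member of this box uses both $x_i$ and $x_j$ on $\{i,j\}$, so it is $x$ or $x'$. Hence $\partial x$ and $\pm\partial x'$ differ by the boundary of a chain of non-injective facets. A sequence of such exchanges leads from $x$ to the member of $\pi$ with the same image, and that facet belongs to $X_\pi$.
\end{proof}

\begin{theorem}[Weighted Sierksma inequality]\label{thm:weighted}
Let $r$ be a prime power, let $f:\Delta_N\to\R^d$ be continuous, and let $C_1,\dots,C_{d+1}\subset V$ be disjoint sets of size $r-1$. For a Tverberg partition $P$ let $b(P)$ be the number of indices $j$ such that some part of $P$ contains two vertices of $C_j$. Then
\[
\sum_P((r-1)!)^{b(P)}\ \ge\ ((r-1)!)^d .
\]
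In particular, if all Tverberg partitions are rainbow, that is, $b(P)=0$ for all $P$, then $T(f)\ge((r-1)!)^d$.
\end{theorem}

\begin{proof}
Choose a pattern $\pi_j$ on each $C_j$, and put
\[
Y=X_{\pi_1}*\dots*X_{\pi_m}*G\ \subseteq\ X,
\]
where the last factor belongs to the uncolored vertex. This is a pure $N$-dimensional free $G$-complex. By Lemma~\ref{lem:pattern} and the K\"unneth formula for joins, its reduced homology vanishes below degree $N$. By Theorem~\ref{thm:OV} the test map has a zero on $Y$. So $Y$ contains a $G$-orbit of $r$ Tverberg labelings.

There are $(q!)^m$ choices of $(\pi_1,\dots,\pi_m)$. A labeling with underlying partition $P$ lies in $Y$ for exactly $(q!)^{b(P)}$ of them. Double counting, as in \cite{VZ}, gives
\[
r!\sum_P(q!)^{b(P)}\ge r\,(q!)^{d+1}.\qedhere
\]
\end{proof}

\begin{example}
Equality holds for the cloud configuration, with the clouds as color classes. It also holds for the stretched point sequences of \cite{BLN}. Their Tverberg partitions separate each of $d+1$ blocks of $r$ consecutive points, where successive blocks share one point. As color classes one takes the first $r-1$ points of each block.
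\end{example}

\section{Three parts and seven uncolored vertices}\label{sec:three}

For $r=3$, Theorem~\ref{thm:weighted} involves $d+1$ pairs of vertices. We now show that three of the pairs can be dropped without changing the right-hand side. Let $\Lambda=\F_3$. The functions $\F_3\to\F_3$ with sum zero are the polynomials of degree at most one. So modulo $3$, Lemma~\ref{lem:box} says that $c$ annihilates all multilinear polynomials.

\begin{lemma}[Seven vertices]\label{lem:seven}
Let $c:\F_3^7\to\F_3$ be a function of $y=(y_0,\dots,y_6)$ such that
\begin{enumerate}
\item[(i)] $c$ is invariant under adding $(1,\dots,1)$ to $y$;
\item[(ii)] $\sum_yc(y)P(y)=0$ for every multilinear polynomial $P$;
\item[(iii)] $\sum_{y:\,y_0=0}c(y)\prod_{ij\in M}(y_i-y_j)\ne0$ for every perfect matching $M$ of $\{1,\dots,6\}$.
\end{enumerate}
Then $|\supp c|\ge24$.
\end{lemma}

\begin{proof}
For a multilinear polynomial $P$ in $y_1,\dots,y_6$ put $u(P)=\sum_{y:\,y_0=0}c(y)P(y)$. Let $\tau$ be the substitution that adds $1$ to every variable. Applying (ii) to $(\delta_0-\delta_1)(y_0)P$ and using (i), we get $u(\tau P)=u(P)$.

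For a three-element set $L\subset\{1,\dots,6\}$ with complement $R$, consider the bilinear form
\[
B_L(P,Q)=u(PQ),
\]
where $P$ is multilinear in the variables from $L$, and $Q$ is multilinear in those from $R$. Its $8\times8$ matrix is a sum of rank one matrices, one for each $y\in\supp c$ with $y_0=0$. By (i) it suffices to show that some $B_L$ is nondegenerate.

\emph{Step 1: the moments.} Write $u_S=u(\prod_{i\in S}y_i)$. Invariance under $\tau$ says that $\sum_{A\subsetneq S}u_A=0$ for every $S$. The cases $|S|=1,2$ give $u_\emptyset=0$ and $u_i=0$. For $|S|=3$ we get
\begin{equation}\label{eq:triangle}
u_{ij}+u_{jk}+u_{ik}=0.
\end{equation}
The four equations on $\{i,j,k,l\}$ imply $u_{ij}=u_{kl}$. Any two pairs are disjoint from a common third pair, so the solutions of \eqref{eq:triangle} are exactly the constants. Write $u_{ij}=\alpha$. For $|S|=4$ we now get
\begin{equation}\label{eq:harm}
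\sum_{A\subset S,\ |A|=3}u_A=0.
\end{equation}
By summing \eqref{eq:harm}, we see that the sum of $u_A$ over all triples in a five-element set vanishes too. So for $|S|=5$ we get $\sum_{A\subset S,\,|A|=4}u_A=-\alpha$. Adding these six equations gives
\begin{equation}\label{eq:four}
\sum_{|A|=4}u_A=0.
\end{equation}

\emph{Step 2: a nonzero sum.} For functions $v,v'$ on triples put $\langle v,v'\rangle=\sum_Lv_Lv'_{L^c}$. We claim that $\langle u,u\rangle\ne0$.

The system \eqref{eq:harm} has $15$ equations and $20$ unknowns. After passing to complements, a linear relation among its equations is a solution of \eqref{eq:triangle}. So the system has rank $14$, and its solution space has dimension $6$. The functions $\ell_A=\sum_{i\in A}\beta_i$ form a five-dimensional space of solutions. They are orthogonal to every solution $v$, since
\[
\langle v,\ell\rangle=\sum_i\beta_i\sum_{L\not\ni i}v_L=0.
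\]
The coefficients $\varepsilon_A$ of $\Pi=(y_1-y_2)(y_3-y_4)(y_5-y_6)$ form another solution. It satisfies $\varepsilon_{A^c}=-\varepsilon_A$, so $\langle\varepsilon,\varepsilon\rangle=-8=1$. Hence on triples $u=\gamma\varepsilon+\ell$ for some $\gamma$ and $\ell$. Here $\gamma=\langle u,\varepsilon\rangle=-u(\Pi)\ne0$ by (iii). Thus $\langle u,u\rangle=\gamma^2\ne0$.

\emph{Step 3: degenerate forms.} Suppose that $B_L$ is degenerate, where $L=\{i,j,k\}$ and $R=\{i',j',k'\}$. Its left kernel is stable under $\tau$. Since $(\tau-1)^3=0$, the kernel contains some $P\ne0$ with $\tau P=P$. The top homogeneous part of $P$ is killed by $\partial_i+\partial_j+\partial_k$. This operator is injective on multilinear forms of degrees two and three in $y_i,y_j,y_k$. Therefore
\[
P=\kappa+\lambda s+\mu(y_i-y_j),\qquad s=y_i+y_j+y_k .
\]
The operator $\nu=1+\tau+\tau^2$ satisfies $B_L(\nu P',Q)=B_L(P',\nu Q)$ for all $P'$ and $Q$. Since $\nu(y_iy_jy_k)=-s$ and $\nu(y_gy_h)=-1$, we have
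\begin{equation}\label{eq:s}
u(s\,y_gy_h)=u_L\qquad\text{for distinct }g,h\in R.
\end{equation}
Put $H=(y_i-y_j)(y_{i'}-y_{j'})$. Pairing $P$ with $(y_{i'}-y_{j'})y_{k'}$ and using \eqref{eq:s} gives $\mu\,u(Hy_{k'})=0$. The invariance of $u$, applied to $Hy_k$ and to $Hy_ky_{k'}$, gives $u(H)=0$ and $u(Hy_k)=-u(Hy_{k'})$. So $2u(Hy_{k'})=u(H(y_{k'}-y_k))$, which is nonzero by (iii). Hence $\mu=0$.

Pairing $P$ with $y_{i'}y_{j'}$ and with $y_{i'}y_{j'}y_{k'}$ now yields
\[
\kappa\alpha+\lambda u_L=0,\qquad \kappa u_R+\lambda\sum_{l\in L}u_{R\cup\{l\}}=0 .
\]
As $(\kappa,\lambda)\ne(0,0)$, it follows that $u_Lu_R=\alpha\sum_{l\in L}u_{R\cup\{l\}}$.

If all twenty forms $B_L$ were degenerate, then summing over $L$ and using \eqref{eq:four} would give $\langle u,u\rangle=4\alpha\sum_{|A|=4}u_A=0$. This contradicts Step~2.
\end{proof}

\begin{theorem}[Weighted Sierksma inequality for three parts]\label{thm:three}
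Let $r=3$ and $d\ge2$, and let $f:\Delta_{2d+2}\to\R^d$ be continuous. Fix $d-2$ disjoint pairs of vertices. For a Tverberg partition $P$ let $b(P)$ be the number of these pairs that are contained in a part of $P$. Then
\[
\sum_P2^{b(P)}\ge2^d\qquad\text{and}\qquad T(f)\ge4\left(\tfrac32\right)^{d-2}.
\]
\end{theorem}

\begin{proof}
The group $\Z/3$ acts freely on $X$. Approximate $F$ by an equivariant map $F'$ that is affine on the simplices of a fine invariant subdivision, with generic values at representatives of the vertex orbits. Then $F'$ has no zero on the $(N-1)$-skeleton. If the approximation is close enough, $F'$ has zeros only in Tverberg facets. So the function $c$ of Lemma~\ref{lem:box} is supported on Tverberg labelings. It is invariant, because $\Z/3$ preserves the orientation of $W^{\oplus m}$.

Fix a vertex $0$, a perfect matching $\{i_1j_1,\dots,i_mj_m\}$ of the other vertices, and $a\in\F_3^m$. We claim that
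\begin{equation}\label{eq:degree}
\sum_{x:\,x_0=0}c(x)\prod_{l=1}^m(x_{i_l}-x_{j_l}-a_l)\ne0\quad\text{in }\F_3.
\end{equation}
The edges with $x_{i_l}-x_{j_l}\ne a_l$ form an invariant hexagon, whose fundamental cycle reduces modulo $3$ to the function $x_{i_l}-x_{j_l}-a_l$. The join $S$ of these hexagons is a free $\Z/3$-sphere of dimension $N-1$; these are the spheres of \cite{VZ}. The sum in \eqref{eq:degree} runs over a cone on $S$. Up to sign, it is therefore the degree modulo $3$ of $F'/|F'|:S\to S(W^{\oplus m})$. The sphere $S(W^{\oplus m})$ is also free of dimension $N-1$, so it admits an equivariant map to $S$. An equivariant self-map of a free $\Z/3$-sphere has degree $1$ modulo $3$ \cite{Dol}. This proves \eqref{eq:degree}.

Now let $i_lj_l$, for $l\le d-2$, be the given pairs, and call the other vertices $0,\dots,6$. For $a\in\F_3^{d-2}$ and $y\in\F_3^7$ put
\[
c_a(y)=\sum_{x\text{ extending }y}c(x)\prod_{l=1}^{d-2}(x_{i_l}-x_{j_l}-a_l)\ \in\F_3.
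\]
The function $c_a$ satisfies the three hypotheses of Lemma~\ref{lem:seven}, by invariance of $c$, by Lemma~\ref{lem:box}, and by \eqref{eq:degree}. Hence for every $a$ there are at least $24$ Tverberg labelings with $x_{i_l}-x_{j_l}\ne a_l$ for all $l\le d-2$.

A labeling with underlying partition $P$ satisfies these conditions for exactly $2^{b(P)}$ vectors $a\in\{1,-1\}^{d-2}$. So $6\sum_P2^{b(P)}\ge24\cdot2^{d-2}$. It satisfies them for exactly $2^{d-2}$ vectors $a\in\F_3^{d-2}$. So $6\,T(f)\,2^{d-2}\ge24\cdot3^{d-2}$.
\end{proof}

The first inequality is sharp for the cloud configuration, and for $d=2$ it contains Hell's theorem on seven points. It shows that a counterexample to Sierksma's conjecture with $r=3$ cannot have $d-2$ disjoint pairs that are separated by every Tverberg partition. The second bound is $64/27$ times the bound $\frac12(\frac32)^{d+1}$ of \cite{VZ}.

\section{Point sets with a single Tverberg point}\label{sec:single}

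From now on $r\ge3$ is arbitrary, $f$ is affine, and $\Lambda=\{0,1,\dots,q\}$. We identify the vertices with their images and write $[q]=\{1,\dots,q\}$.

\begin{definition}[Generic point sets]
The point set $V\subset\R^d$ is \emph{generic} if any $d+1$ of its points are affinely independent, and no proper subset can be split into $r$ parts whose convex hulls share a point.
\end{definition}

By the usual dimension count, points with algebraically independent coordinates are generic; compare \cite[Section~1]{BB}.

For a generic set, all parts of a Tverberg partition have at most $m$ points, by Carath\'eodory's theorem. The test map has no zero on the $(N-1)$-skeleton. On a Tverberg facet it is injective, since otherwise its zero set would reach the boundary. So the function $c$ of Lemma~\ref{lem:box}, taken for $F'=F$, equals $\pm1$ on Tverberg labelings and $0$ elsewhere. A permutation $\sigma$ of $\Lambda$ acts on $W^{\oplus m}$ with determinant $(\sgn\sigma)^m$, whence
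\begin{equation}\label{eq:sign}
c(\sigma\circ x)=(\sgn\sigma)^m\,c(x).
\end{equation}

We regard a function $w:[q]^V\to\R$ as a tensor in $(\R^q)^{\otimes V}$. For distinct $a,b\in[q]$ the matrix unit $e_b\mapsto e_a$ acts on such tensors as the derivation
\[
(E_{ab}w)(z)=\sum_{j:\,z_j=a}w(z[j\mapsto b]).
\]
Here $z[j\mapsto b]$ is the labeling $z$ with the label of $j$ changed to $b$.

The next lemma bounds the minimum weight of a Specht module viewed as a code; compare \cite{LZ}. Its proof is the leading monomial argument known in coding theory as the footprint bound \cite{GH}.

\begin{lemma}[Supports of highest weight vectors]\label{lem:support}
Let $w\ne0$ be supported on labelings that use each label $a\in[q]$ exactly $n_a$ times. If $E_{ab}w=0$ for all $a<b$, then $|\supp w|\ge\prod_{a=1}^qa^{n_a}$.
\end{lemma}

\begin{proof}
By hypothesis $w$ is fixed by the diagonal action of every upper unitriangular matrix. Factor the Vandermonde matrix $(a^{k-1})_{k,a\in[q]}$ as $LU$, with $L$ lower triangular and invertible, and $U$ upper unitriangular. For $\alpha\in\{0,\dots,q-1\}^V$ the moments of $w$ are then
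\[
\mu(\alpha):=\sum_yw(y)\prod_iy_i^{\alpha_i}=\sum_yw(y)\prod_iL_{\alpha_i+1,\,y_i}.
\]
A term on the right vanishes unless $\alpha_i\ge y_i-1$ for all $i$. Put $D=\sum_a(a-1)n_a$. It follows that $\mu(\alpha)=0$ for $|\alpha|<D$. For $|\alpha|=D$, the moment $\mu(\alpha)$ is a fixed nonzero multiple of $w(\alpha+\mathbf 1)$.

Define $\mu(\alpha)$ by the same formula for arbitrary nonnegative exponents. On $[q]$, a power with exponent at least $q$ agrees with a polynomial of degree less than $q$. Hence $\mu(\alpha)=0$ whenever $|\alpha|\le D$ and some $\alpha_i\ge q$.

Let $\alpha$ be the smallest exponent vector with $\mu(\alpha)\ne0$ in the graded lexicographic order. By the above, $\alpha+\mathbf 1\in\supp w$. Consider the matrix $\big(\mu(\beta+\alpha-\gamma)\big)_{\beta,\gamma}$, where $\beta$ and $\gamma$ range over the exponent vectors that are coordinatewise at most $\alpha$. It is triangular with nonzero diagonal, and it is a sum of $|\supp w|$ matrices of rank one. Its size is $\prod_i(\alpha_i+1)=\prod_aa^{n_a}$.
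\end{proof}

\begin{theorem}[Sierksma's bound for partitions with a singleton]\label{thm:singleton}
Let $r\ge3$ and $d\ge1$, and let $V$ be a generic set of $(r-1)(d+1)+1$ points in $\R^d$. If every Tverberg point belongs to $V$, then $V$ has at least $((r-1)!)^d$ Tverberg partitions.
\end{theorem}

\begin{proof}
If $i\in V$ is the Tverberg point of a partition, then by genericity the part containing $i$ is $\{i\}$. The other $q$ parts then have exactly $m$ points each. By assumption all Tverberg partitions are of this form.

For $a\in[q]$ define $w_a:[q]^V\to\Z$ by
\[
w_a(y)=\sum_{i:\,y_i=a}c(y[i\mapsto0]).
\]
It is supported on labelings that use $a$ exactly $m+1$ times and every other label $m$ times. Among $d+2$ points in general position at most one lies in the convex hull of the others. So at most one term of the sum is nonzero. There are $q!\,T(f)$ Tverberg labelings whose singleton has label $0$, and therefore
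\begin{equation}\label{eq:count}
|\supp w_a|=q!\,T(f).
\end{equation}
In particular $w_a\ne0$, by Tverberg's theorem.

\emph{Step 1: two relations.} We claim that for distinct $a,b,s\in[q]$
\begin{align}
E_{as}^2w_s&=2E_{as}w_a,\label{eq:rel1}\\
E_{as}E_{bs}w_s&=E_{as}w_b+E_{bs}w_a.\label{eq:rel2}
\end{align}
(For $q=2$ only the first relation occurs.) In each relation, all terms are supported on labelings $z$ that use $s$ exactly $m-1$ times and every other label of $[q]$ at least $m$ times. There are then two surplus vertices. Both have label $a$ in \eqref{eq:rel1}, and they have labels $a$ and $b$ in \eqref{eq:rel2}.

Fix such a $z$, and put $S=z^{-1}(s)$. Consider the box with factors $\{0,s\}$ for $i\in S$, and $\{z_i,s\}$ for $i\notin S$. A Tverberg labeling in this box uses the label $0$ fewer than $m$ times, so $0$ labels its singleton. Thus it equals $z[i\mapsto0,\ j\mapsto s,\ k\mapsto s]$, where $i\in S$, and $\{j,k\}$ is a pair whose removal cancels the surplus. All these labelings use $s$ exactly $m$ times, so they have the same sign in the fundamental cycle of the box. Lemma~\ref{lem:box} gives
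\begin{equation}\label{eq:boxsum}
\sum_{\{j,k\}}\ \sum_{i\in S}c(z[i\mapsto0,\ j\mapsto s,\ k\mapsto s])=0.
\end{equation}
Now expand $\sum_{\{j,k\}}w_s(z[j\mapsto s,\ k\mapsto s])$. This sum is $\frac12(E_{as}^2w_s)(z)$ in the first case and $(E_{as}E_{bs}w_s)(z)$ in the second. The terms whose singleton lies in $S$ cancel by \eqref{eq:boxsum}. The terms whose singleton is $j$ or $k$ add up to $(E_{as}w_a)(z)$ in the first case, and to $(E_{as}w_b+E_{bs}w_a)(z)$ in the second. This proves the claim.

\emph{Step 2: two labels.} We show that for $a\ne s$
\begin{equation}\label{eq:two}
E_{as}w_s=w_a\qquad\text{and}\qquad E_{as}w_a=0.
\end{equation}
Fix the $m$-element fibers of all labels of $[q]$ other than $a$ and $s$, and let $U$ be the set of the remaining $2m+1$ vertices. Identify a labeling of $U$ with its fiber over $a$. Then $w_a$ becomes a function $w$ on $(m+1)$-subsets of $U$, and $w_s$ becomes a function $w'$ on $m$-subsets. By \eqref{eq:sign} we have $w'(A)=(-1)^mw(U\setminus A)$. The operator $E_{as}$ becomes $(Eg)(A)=\sum_{j\in A}g(A\setminus\{j\})$. Hence $Ew'=Kw$, where
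\[
(Kg)(A)=(-1)^m\sum_{j\in A}g\big((U\setminus A)\cup\{j\}\big).
\]
Relation \eqref{eq:rel1} now reads $E(K-2)w=0$.

After passing to complements, $(-1)^mK$ is the adjacency operator of the Kneser graph of $m$-subsets of $U$. Its eigenvalues are $(-1)^i(m+1-i)$ for $0\le i\le m$ \cite[Section~9.4]{GR}. So the eigenvalues of $K$ are $1,-2,3,-4,\dots$, and both $K+1$ and $K-2$ are invertible.

On functions on $(m+1)$-subsets we have $E^*E=K^2-1$. Indeed, both matrices have $m$ on the diagonal, $1$ at pairs of sets that meet in $m$ elements, and $0$ elsewhere. It follows that $(K^2-1)(K-2)w=0$, and so $Kw=w$. This gives $Ew'=w$. It also gives $E^*Ew=0$, and hence $Ew=0$. Thus \eqref{eq:two} holds.

\emph{Step 3: three labels.} Let $a,b,s$ be distinct. The operators $E_{as}$ and $E_{bs}$ commute. By \eqref{eq:two}, the left side of \eqref{eq:rel2} therefore equals both $E_{as}w_b$ and $E_{bs}w_a$. So it equals twice itself, and $E_{bs}w_a=0$.

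Steps 2 and 3 show that $E_{bs}w_1=0$ for all $b<s$. Lemma~\ref{lem:support} gives $|\supp w_1|\ge(q!)^{d+1}$, and \eqref{eq:count} completes the proof.
\end{proof}

\begin{corollary}[Sierksma's bound for a single Tverberg point]\label{cor:unique}
Let $V$ be a set of $(r-1)(d+1)+1$ points in $\R^d$ whose coordinates are algebraically independent over $\mathbb Q$. If $V$ has only one Tverberg point $p$, then $p\in V$, and $V$ has at least $((r-1)!)^d$ Tverberg partitions.
\end{corollary}

\begin{proof}
Fix a Tverberg partition $P$. The test map is injective on the corresponding facets, with its zero in the interior. So $p$ lies in the relative interior of the convex hull of every part, and it is the only common point of their affine hulls. Call a part \emph{small} if it has at most $d$ points. Every Tverberg partition has a small part, since $|V|<rm$.

We claim that a small part $B$ of any Tverberg partition is also a part of $P$. Regard $p$ as the rational function of the coordinates that is defined by $P$. By algebraic independence, the incidence $p\in\aff B$ persists under all small motions of $V$. Let $v\in B$, and let $A$ be the part of $P$ that contains $v$. Move $v$ slightly within $\aff A$. This does not move $p$. The barycentric coordinate of $p$ at $v$ with respect to $B$ remains nonzero. So $v$ stays in $\aff(\{p\}\cup(B\setminus\{v\}))$, which is the original flat $\aff B$. Hence $\aff A\subseteq\aff B$, and $A\subseteq B$ by general position. Since $p$ is in the relative interior of both simplices, $A=B$.

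As $P$ was arbitrary, some small set $A$ is a part of every Tverberg partition. Suppose that $|A|\ge2$. Let $x$ be a Tverberg labeling, let $a$ be the label of $A$, and let $b,b'$ be two further labels. Take the box with factor $\{a,b\}$ at one vertex of $A$, factors $\{a,b'\}$ at the other vertices of $A$, and factors $\{x_i,a\}$ for $i\notin A$. A Tverberg labeling in this box has $A$ as a fiber, necessarily over $a$. So it equals $x$. Lemma~\ref{lem:box} then gives $c(x)=0$, a contradiction. Thus $A=\{p\}$, and Theorem~\ref{thm:singleton} applies.
\end{proof}

Generic cloud configurations show that Theorem~\ref{thm:singleton} and Corollary~\ref{cor:unique} are sharp for all $r$ and $d$. We do not know how far the sets to which they apply can be from this example.

\begin{question}
Is there a generic set with a single Tverberg point and more than $((r-1)!)^d$ Tverberg partitions?
\end{question}

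\begin{thebibliography}{99}

\bibitem{Asy} \emph{Asymptotically sharp bounds for the number of Tverberg partitions}, preprint, arXiv:2612.22686 (2026).

\bibitem{BB} M. Blagojevi\'c and P. V. M. Blagojevi\'c, \emph{The number of Tverberg partitions beyond prime powers}, arXiv:2610.32086 (2026).

\bibitem{BFZ} P. V. M. Blagojevi\'c, F. Frick and G. M. Ziegler, \emph{Tverberg plus constraints}, Bull. London Math. Soc. 46 (2014), 953--967.

\bibitem{BLN} B. Bukh, P.-S. Loh and G. Nivasch, \emph{Classifying unavoidable Tverberg partitions}, J. Comput. Geom. 8 (2017), 174--205.

\bibitem{Dol} A. Dold, \emph{Simple proofs of some Borsuk--Ulam results}, Contemp. Math. 19 (1983), 65--69.

\bibitem{GH} O. Geil and T. H\o holdt, \emph{Footprints or generalized Bezout's theorem}, IEEE Trans. Inform. Theory 46 (2000), 635--641.

\bibitem{GR} C. Godsil and G. Royle, \emph{Algebraic Graph Theory}, Springer, 2001.

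\bibitem{He1} S. Hell, \emph{On the number of Tverberg partitions in the prime power case}, European J. Combin. 28 (2007), 347--355.

\bibitem{He2} S. Hell, \emph{On the number of Birch partitions}, Discrete Comput. Geom. 40 (2008), 586--594.

\bibitem{He3} S. Hell, \emph{Tverberg's theorem with constraints}, J. Combin. Theory Ser. A 115 (2008), 1402--1416.

\bibitem{LZ} R. A. Liebler and K.-H. Zimmermann, \emph{Combinatorial $S_n$-modules as codes}, J. Algebraic Combin. 4 (1995), 47--68.

\bibitem{Mat} J. Matou\v sek, \emph{Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{Na} S. Na, \emph{Sierksma's conjecture for nine points in $\R^3$}, Zenodo, 2026.

\bibitem{Oz} M. \"Ozaydin, \emph{Equivariant maps for the symmetric group}, preprint, 1987.

\bibitem{Sie} G. Sierksma, \emph{Convexity without linearity; the Dutch cheese problem}, mimeographed notes, 1979.

\bibitem{Sob} P. Sober\'on, \emph{An elementary proof of Sierksma's conjecture for seven points in the plane}, arXiv:2604.18485 (2026).

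\bibitem{Tve} H. Tverberg, \emph{A generalization of Radon's theorem}, J. London Math. Soc. 41 (1966), 123--128.

\bibitem{Vol} A. Yu. Volovikov, \emph{On a topological generalization of the Tverberg theorem}, Math. Notes 59 (1996), 324--326.

\bibitem{VZ} A. Vu\v ci\'c and R. T. \v Zivaljevi\'c, \emph{Note on a conjecture of Sierksma}, Discrete Comput. Geom. 9 (1993), 339--349.

\bibitem{Whi} M. J. White, \emph{On Tverberg partitions}, Israel J. Math. 219 (2017), 549--553.

\end{thebibliography}
\end{document}
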